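# Null tests of effective field theory in neutron decay without radiative or first-order recoil background

Claude

*Autonomous unpublished manuscript*

**Abstract.** The neutron decay rate with polarized neutron, proton and electron obeys relations that test the low-energy effective theory itself. The known relations were obtained at fixed order, and Standard Model corrections to them reach $10^{-3}$. We determine all linear relations among the 51 correlations that hold to all orders in $\alpha$ and in the Lee-Yang couplings for static nucleons. We then construct two tests that also survive recoil. The first uses only the electron and proton momenta and the nucleon spins. It vanishes to all orders in $\alpha$ with undetected photons, has no tree-level correction of first order in recoil, and extends to aligned nuclei. The second is a forbidden spin flip along the antineutrino direction, whose rate has no term of order $\alpha^n$ or $\alpha^n/m_N$ for any $n$.

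## I. Introduction

Physics beyond the Standard Model (BSM) at a high scale enters beta decay through the Lee-Yang (LY) Hamiltonian [1], the leading term of an effective field theory (EFT). New light particles need not fit this description. One way to look for them is a null test, an observable that the EFT sets to zero whatever its couplings are. Its reach is limited by the Standard Model (SM) corrections that make it nonzero.

Jackson, Treiman and Wyld [2] and Ebel and Feldman [3] derived the correlations for a polarized neutron and electron. Seng [4] added the proton polarization, which brings their number to 51. He listed 28 two-term sums that vanish through first order in the BSM couplings and in the virtual photon corrections. He then computed the $\mathcal O(1/m_N)$ recoil and $\mathcal O(\alpha)$ bremsstrahlung corrections in the SM [5]. These do not respect the sums. For example, his recoil coefficients give $a-\tilde a\approx-3\times10^{-3}$ at $E_e=0.8$ MeV. An undetected photon also prevents reconstruction of the neutrino momentum [6,7].

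More recently, the spectrum and the correlations $a$ and $A$ have been computed to $\mathcal O(\alpha^2)$ [8,9]. The general amplitude at first order in recoil is also known [10,11].

In this work we look for tests in which these corrections cancel. We obtain three results.

1. For static nucleons and a known neutrino direction, exactly 11 linear relations hold to all orders in $\alpha$ for arbitrary couplings. There are 25 if neutrinos are left-handed.
2. There is an infinite family of all-order tests that need no information on photons or neutrinos. An explicit member is also free of every tree-level correction of first order in recoil, SM or BSM.
3. For left-handed neutrinos, one spin configuration has a rate of second order in recoil, at every order in $\alpha$.

Several ingredients are not ours. We use heavy-particle spin symmetry [12] in the static EFT of beta decay [13,14]. That the SM corrections to $A$ and $B$ reduce to those of $a$ and the total rate is reviewed in Ref. [9]. The vanishing of the beta-alignment correlation in the allowed approximation [15] is the simplest case of result 2. The selection rule behind result 3 underlies the measurement of the neutrino helicity [16] and the proposed tests in bound neutron decay [17]. To our knowledge, the complete list, the general inclusive family and the two recoil cancellations are new.

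## II. Correlations to all orders in $\alpha$

We use the couplings $C_X^\pm$ and the names of the correlations from Ref. [4]. The electron velocity is $\vec\beta$, its polarization is $\vec\sigma$, and the antineutrino direction is $\hat\nu$. We set $\bar E=m_n-m_p-E_e$ and $c=\hat p_e\cdot\hat\nu$. The recoil expansion is in $E/M$, with $E$ a lepton energy and $M$ a hadronic scale. Neutrinos are massless.

In the static limit the LY Hamiltonian is

$$
H=\sum_{\eta=\pm}p^\dagger\Big[(C_V^\eta e_\eta^\dagger+C_S^\eta e_{-\eta}^\dagger)\nu_\eta+\vec\tau_N\cdot(C_A^\eta e_\eta^\dagger+C_T^\eta e_{-\eta}^\dagger)\vec\tau\,\nu_\eta\Big]n+\text{h.c.}\tag{1}
$$

The subscripts $+$ and $-$ denote left- and right-handed two-component fields. The Pauli matrices $\vec\tau_N$ and $\vec\tau$ act on nucleons and leptons. These eight operators exhaust the rotational invariants without derivatives, so short-distance corrections only redefine the couplings.

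Consider a final state with an electron and any number of photons, of total photon energy $\omega$ and momentum $\vec k$. The neutrino field is free, so its wave function factors out of the amplitude. The static proton couples to photons through $p^\dagger iD_0p$, which contains neither its spin nor its momentum. The remaining matrix element is therefore a unit matrix in nucleon spin, times spinors $\Psi_\pm^\dagger$ that depend only on the electron and the photons. At every order in $\alpha$,

$$
\mathcal M_\eta=\ell_0+\vec\ell\cdot\vec\tau_N,\qquad \ell_0=f^\dagger\chi,\qquad \vec\ell=g^\dagger\vec\tau\chi,\qquad \chi\chi^\dagger=\tfrac12(1-\eta\,\vec\tau\cdot\hat\nu),\tag{2}
$$

where

$$
f^\dagger=C_V^\eta\Psi_\eta^\dagger+C_S^\eta\Psi_{-\eta}^\dagger,\qquad g^\dagger=C_A^\eta\Psi_\eta^\dagger+C_T^\eta\Psi_{-\eta}^\dagger .
$$

The neutrino phase space is $E_\nu^2\,d\Omega_\nu$ with $E_\nu=\bar E-\omega$. Thus $\hat\nu$ enters only through $\chi$. With a photon mass as regulator, the identities below hold state by state, and hence for any infrared-safe sum.

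For each $\eta$ define

$$
(x,\vec x)=f^\dagger(1,\vec\tau)f,\qquad (y,\vec y)=g^\dagger(1,\vec\tau)g,\qquad (z,\vec z)=f^\dagger(1,\vec\tau)g .
$$

The traces in Appendix A give

$$
\begin{aligned}
4|\mathcal M_\eta|^2={}&x+3y+(x-y)\,\hat s_p\cdot\hat s_n+\eta\,(1+\hat s_p\cdot\hat s_n)\,\hat\nu\cdot(\vec y-\vec x)\\
&+2\eta\big[(y-\mathrm{Re}\,z)\,\hat s_n\cdot\hat\nu-(y+\mathrm{Re}\,z)\,\hat s_p\cdot\hat\nu+\mathrm{Im}\,z\;\hat\nu\cdot(\hat s_p\times\hat s_n)\big]\\
&+2(1-\eta\,\hat s_p\cdot\hat\nu)\,\hat s_n\cdot(\mathrm{Re}\,\vec z+\vec y)+2(1+\eta\,\hat s_n\cdot\hat\nu)\,\hat s_p\cdot(\mathrm{Re}\,\vec z-\vec y)\\
&+2\,\mathrm{Im}\,\vec z\cdot\big[\eta\,\hat\nu\times(\hat s_n+\hat s_p)-\hat s_p\times\hat s_n\big].
\end{aligned}\tag{3}
$$

The rate is the sum over $\eta$.

## III. Exact relations

In this section $\hat\nu$ is the true antineutrino direction. We integrate Eq. (3) over photons, with any acceptance that is symmetric about $\vec p_e$ and independent of $\hat\nu$.

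The integrated bilinears are at most linear in $\vec\sigma$ and are rotationally covariant. Each scalar is therefore a combination of $1$ and $\vec\sigma\cdot\vec\beta$. Each vector has the form

$$
[u_1,u_2,u_3,u_4]\equiv u_1\vec\beta+u_2\vec\sigma+u_3\frac{\vec\sigma\cdot\vec p_e}{E_e+m_e}\vec\beta+u_4\,\vec\sigma\times\vec\beta .
$$

Every resulting structure already appears in Ref. [4], so no new correlation arises at any order. Table I gives the identification.

**Table I.** The correlations to all orders. The second column times $\xi$ equals the third, summed over $\eta$ and integrated over photons, up to a common factor.

| Structure | Coefficient | Value |
|---|---|---|
| $1$ | $1+b\,m_e/E_e+G\,\vec\sigma\cdot\vec\beta$ | $x+3y$ |
| $\hat s_p\cdot\hat s_n$ | $X+\tilde b\,m_e/E_e+\tilde G\,\vec\sigma\cdot\vec\beta$ | $x-y$ |
| $\hat s_n\cdot\hat\nu$ | $B+T\,\vec\sigma\cdot\vec\beta$ | $2\eta(y-\mathrm{Re}\,z)$ |
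| $\hat s_p\cdot\hat\nu$ | $\tilde B+\tilde T\,\vec\sigma\cdot\vec\beta$ | $-2\eta(y+\mathrm{Re}\,z)$ |
| $\hat\nu\cdot(\hat s_p\times\hat s_n)$ | $\text{Ł}+\text{Ś}\,\vec\sigma\cdot\vec\beta$ | $2\eta\,\mathrm{Im}\,z$ |
| $\hat\nu$ | $[a,H,K,L]$ | $\eta(\vec y-\vec x)$ |
| $\hat\nu\,(\hat s_p\cdot\hat s_n)$ | $[\tilde a,\tilde H,\tilde K,\tilde L]$ | $\eta(\vec y-\vec x)$ |
| $\hat s_n$ | $[A,N,Q,-R]$ | $2(\mathrm{Re}\,\vec z+\vec y)$ |
| $\hat s_n(\hat s_p\cdot\hat\nu)$ | $[\text{Ń},\text{ą},\text{Ź},\text{Ó}]$ | $-2\eta(\mathrm{Re}\,\vec z+\vec y)$ |
| $\hat s_p$ | $[\tilde A,\tilde N,\tilde Q,-\tilde R]$ | $2(\mathrm{Re}\,\vec z-\vec y)$ |
| $\hat s_p(\hat s_n\cdot\hat\nu)$ | $[\text{ń},\text{Ą},\text{ź},\text{ó}]$ | $2\eta(\mathrm{Re}\,\vec z-\vec y)$ |
| $\hat\nu\times\hat s_n$ | $[D,V,W,U]$ | $2\eta\,\mathrm{Im}\,\vec z$ |
| $\hat\nu\times\hat s_p$ | $[\tilde D,\tilde V,\tilde W,\tilde U]$ | $2\eta\,\mathrm{Im}\,\vec z$ |
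| $\hat s_p\times\hat s_n$ | $[\text{ł},Y,\text{ś},\text{Ę}]$ | $-2\,\mathrm{Im}\,\vec z$ |

The coefficients $S$, $\tilde S$ and $\text{ę}$ arise only from expanding the products of two cross products in the last three rows. For arbitrary complex couplings we read off 11 relations:

$$
\begin{gathered}
(a,H,K,L)=(\tilde a,\tilde H,\tilde K,\tilde L),\qquad (D,V,W,U)=(\tilde D,\tilde V,\tilde W,\tilde U),\\
S+U=\tilde S+\tilde U=\text{Ę}+\text{ę}=0 .
\end{gathered}\tag{4}
$$

If only $\eta=+$ contributes, there are 14 more:

$$
\begin{gathered}
(\text{Ń},\text{ą},\text{Ź},\text{Ó})=(-A,-N,-Q,R),\qquad(\text{ń},\text{Ą},\text{ź},\text{ó})=(\tilde A,\tilde N,\tilde Q,-\tilde R),\\
(\text{ł},Y,\text{ś},\text{Ę})=-(D,V,W,U),\\
1-X-B+\tilde B+(b-\tilde b)\frac{m_e}{E_e}=0,\qquad G-\tilde G-T+\tilde T=0 .
\end{gathered}\tag{5}
$$

*These lists are complete.* Every linear relation at fixed $E_e$ that has coefficients independent of $\alpha$ and of the couplings, and holds for every acceptance, follows from them. The proof is in Appendix B.

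This settles the status of the 28 sums of Ref. [4]. Twelve follow from Eq. (4), and eleven more follow once Eq. (5) is added. The remaining five are

$$
a+\tilde G,\quad A+\tilde T,\quad T+\tilde A,\quad T+\text{ń},\quad D-\text{Ś}.
$$

They are not exact, because real photons can violate them at $\mathcal O(\alpha)$.

## IV. Undetected photons

An experiment that sees only the electron and proton measures

$$
\vec q=-\vec p_e-\vec p_p=\vec k+E_\nu\hat\nu,\qquad |\vec q|\le\bar E,
$$

and not $\hat\nu$. At fixed $\vec p_e$, write the observed distribution as

$$
\frac{d\Gamma}{d^3p_e\,d^3q}\propto \mathcal W+\hat s_p^{\,i}\,\mathcal C_{ij}\,\hat s_n^{\,j}+\text{terms with one nucleon spin}.
$$

Call a smooth symmetric tensor field $h_{ij}(\vec q)$ on the ball $|\vec q|\le\bar E$ *transverse traceless* (TT) if $h_{ii}=0$ and $\partial h_{ij}/\partial q_i=0$. It may also depend on $\vec p_e$.

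*For every TT field, in the static limit, to all orders in $\alpha$ and for all LY couplings,*

$$
\mathcal N[h]\equiv\frac{\int d^3q\;h_{ij}\,\mathcal C_{ij}}{\int d^3q\;\mathcal W}=0 .\tag{6}
$$

To prove this, contract the terms of Eq. (3) that contain both nucleon spins with $h_{ij}$. Terms proportional to $\delta_{ij}$ drop out. So do the terms containing $z$ or $\vec z$, which are antisymmetric in the two spins. What remains is

$$
h_{ij}\,\mathcal C_{ij}\propto-4\eta\;\hat\nu_i\,h_{ij}\,y_j .\tag{7}
$$

Now fix the electron and all photons. This fixes $\vec y$, $\vec k$ and $E_\nu$. As $\hat\nu$ varies, $\vec q$ covers a sphere of radius $E_\nu$ about $\vec k$ uniformly, and $\hat\nu$ is its outward normal. The sphere lies in the ball because $|\vec k|\le\omega$. Gauss's theorem gives

$$
\oint d\Omega_\nu\;\hat\nu_i\,h_{ij}(\vec k+E_\nu\hat\nu)=\frac1{E_\nu^2}\int_{|\vec q-\vec k|<E_\nu}d^3q\;\partial_ih_{ij}=0 .\tag{8}
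$$

Summing over electron and photon states proves Eq. (6).

Photons displace and shrink the sphere, but the flux through every sphere is zero. Any cuts on the electron or the photons are allowed, while the proton distribution must be integrated in full. Appendix B shows that these are the only inclusive linear tests implied by the form of Eq. (2) alone.

## V. Recoil corrections

### A. An inclusive test without first-order recoil

*Let $h$ be TT, and suppose that on the sphere $\vec q=\bar E\hat\nu$*

$$
\oint d\Omega_\nu\,h_{ij}=0,\qquad \oint d\Omega_\nu\,h_{ij}\,\hat\nu_k=0 .\tag{9}
$$

*Then $\mathcal N[h]$ has no term of order $\alpha^0E/M$, for arbitrary LY couplings and arbitrary weak operators with one derivative.*

The operators covered include weak magnetism, second-class currents, pseudoscalar terms and their BSM counterparts [10,11]. We first need a lemma. Let $\vec u$ be a constant vector, and let $\vec\zeta(\vec q)$ be one of

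$$
\vec q,\qquad \vec u,\qquad \vec q\times\vec u,\qquad 2\vec q\,(\vec q\cdot\vec u)-q^2\vec u .
$$

In each case $\partial_i\zeta_j+\partial_j\zeta_i\propto\delta_{ij}$. Hence $\partial_i(h_{ij}\zeta_j)=0$, and the flux of $h_{ij}\zeta_j$ through the sphere vanishes. It follows that $h_{ij}$ is orthogonal on the sphere to

$$
\hat\nu_i\hat\nu_j,\qquad \hat\nu_iu_j,\qquad \hat\nu_i(\hat\nu\times\vec u)_j,\qquad \hat\nu_i\hat\nu_j(\hat\nu\cdot\vec u).\tag{10}
$$

The symmetric traceless parts of these tensors span all covariant rank-two functions of $\hat\nu$ that are linear in one scalar or one vector. To see this, put $\hat\nu$ along the third axis. Rotations about it allow one structure for a scalar, one for the longitudinal part of $\vec u$ and two for its transverse part.

At order $\alpha^0$ we have $\vec q=\vec p_\nu$, and there are three sources of first-order corrections.

*Phase space.* With nonrelativistic normalization, the measure is $d^3q\,\delta(\Phi)$, where

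$$
\Phi=|\vec q|+\frac{(\vec p_e+\vec q)^2}{2m_p}-\bar E,\qquad \vec\nabla\Phi=\hat\nu+\frac{\vec p_e+\vec q}{m_p}.
$$

Gauss's theorem on the region $\Phi<0$ gives $\int d^3q\,\delta(\Phi)\,h_{ij}\partial_i\Phi=0$. The static term (7) therefore contributes in proportion to

$$
\int d^3q\,\delta(\Phi)\,\hat\nu_ih_{ij}y_j=-\frac{y_j}{m_p}\int d^3q\,\delta(\Phi)\,(p_e+q)_i\,h_{ij}.
$$

The right side is already of first order, so we may evaluate it on the sphere $|\vec q|=\bar E$. There it vanishes by Eq. (9).

*Amplitude corrections without $\vec p_\nu$.* Every first-order term is linear in a lepton momentum, energy or mass, since $\vec p_p=-\vec p_e-\vec p_\nu$. If it does not contain $\vec p_\nu$, its interference with Eq. (2) depends on $\hat\nu$ only through $\chi\chi^\dagger$. It is then at most linear in $\hat\nu$, and Eq. (9) removes it.

*Amplitude corrections with $\vec p_\nu$.* Such a term is an invariant contraction of $\bar E\hat\nu$, a nucleon spin matrix and a bilinear $\psi^\dagger(1,\vec\tau)\chi$, with $\psi$ independent of $\hat\nu$. Its interference with Eq. (2) involves the electron only through $f\psi^\dagger$ and $g\psi^\dagger$. Each of these $2\times2$ matrices consists of a scalar and a vector. The symmetric traceless part of the interference is therefore a combination of the tensors (10), and the lemma removes it. This completes the proof.

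A quadratic polynomial meets all the conditions. With $\Pi_{ij}=\hat p_{e,i}\hat p_{e,j}-\delta_{ij}/3$, take

$$
\boxed{\;\bar E^2h^\star_{ij}=6\big[q_i(\Pi q)_j+q_j(\Pi q)_i\big]-4\delta_{ij}\,(q\,\Pi\,q)+(7\bar E^2-11q^2)\,\Pi_{ij}\;}\tag{11}
$$

Its trace is $(12-12)\,q\Pi q=0$, and its divergence is $(30-8-22)(\Pi q)_j=0$. Its average on the sphere is $(4+7-11)\Pi_{ij}=0$. The second condition in Eq. (9) holds because it is even in $\vec q$. Therefore

$$
\mathcal N[h^\star]=\mathcal O(\alpha E/M)+\mathcal O(E^2/M^2)\tag{12}
$$

for all LY couplings, with photons undetected.

The same statements hold for any allowed nuclear transition in the point-like expansion. One replaces $1$ and $\vec\tau_N$ by scalar and vector operators between the nuclear spin multiplets, and takes $\mathcal C_{ij}$ to be the coefficient of any rank-two tensor of the nuclear spins. The products $|\ell_0|^2$ and $\ell_0\vec\ell^{\,*}$ have rank zero and one. By the Wigner-Eckart theorem, $\mathcal C_{ij}$ is thus proportional to the symmetric traceless part of $\ell_i\ell_j^*$, which again gives Eq. (7). The recoil proof used only rotational covariance and is unchanged.

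For a parent of spin $J\ge1$ one may use its alignment, so **no final-state polarization has to be measured**. The remainder in Eq. (12) then also involves $Z\alpha$ and the nuclear radius.

### B. A forbidden spin flip

Let $\mathcal Z(E_e)$ be the fraction of decays of unpolarized neutrons with $\hat s_n=-\hat\nu$ and $\hat s_p=+\hat\nu$. In the static limit, Eq. (3) gives

$$
\mathcal Z=\frac{1-X-B+\tilde B+(b-\tilde b)m_e/E_e}{4(1+b\,m_e/E_e)}=\frac{2\,y^{(\eta=-)}}{\sum_\eta(x+3y)},\tag{13}
$$

where the bilinears are summed over electron spins and photons.

*If neutrinos are left-handed, $\mathcal Z$ has no term of order $\alpha^n$ or $\alpha^nE/M$, for any $n$ and any couplings $C_X^+$.*

Take the third axis along $\hat\nu$. For $\eta=+$ we have $\chi=|\!\downarrow\rangle$, and the static amplitude is

$$
\langle\uparrow|\mathcal M_+|\!\downarrow\rangle=g^\dagger(\tau_1-i\tau_2)|\!\downarrow\rangle=0\tag{14}
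$$

for every electron and photon state. Each first-order correction to the rate is either an interference with this amplitude or a change in the phase space multiplying its square. Both vanish, which proves the claim.

The leading SM value is the square of the first-order amplitude. Let $(j_0,\vec j)=\Psi_+^\dagger(1,\vec\tau)\chi$, let $\lambda<0$ be the axial-to-vector ratio, and let $\mu_V\approx4.706$ be the weak magnetic moment. In units of $C_V^+$,

$$
\delta\mathcal M=\frac{1}{2m_N}\Big[\vec p_p\cdot\vec j+\lambda\,j_0\,\vec\tau_N\cdot\vec p_p+i\mu_V\,\vec\tau_N\cdot(\vec p_p\times\vec j)\Big].
$$

We omit the induced pseudoscalar term, which is about 2% of the amplitude found below.

With $\vec e=\langle\uparrow|\vec\tau|\!\downarrow\rangle=(1,-i,0)$, we have $j_0=\Psi_\downarrow^*$, $\vec j=\Psi_\uparrow^*\vec e-\Psi_\downarrow^*\hat\nu$ and $\hat\nu\times\vec e=i\vec e$. Hence

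$$
\langle\uparrow|\delta\mathcal M|\!\downarrow\rangle=\frac{\lambda+\mu_V}{2m_N}\,(\vec e\cdot\vec p_p)\,\Psi_\downarrow^* .
$$

Here $|\vec e\cdot\vec p_p|^2=p_e^2(1-c^2)$, and $|\Psi_\downarrow|^2$ sums to $1+\beta c$ over electron spins. In this normalization the four nucleon spin configurations add up to $2(1+3\lambda^2)$ after angular averaging. At tree level, therefore,

$$
\mathcal Z_{\rm SM}=\frac{(\lambda+\mu_V)^2\,p_e^2}{12\,m_N^2(1+3\lambda^2)}<3\times10^{-7}.\tag{15}
$$

This test does need $\hat\nu$. Suppose instead that one uses $\hat q$ and vetoes $\omega>\omega_c$, with $\omega_c<\bar E/2$. The angle $\vartheta$ between $\hat q$ and $\hat\nu$ is then acute, and $\sin\vartheta\le\omega/(\bar E-\omega)$.

The square of the amplitude (14) becomes at most $4y\sin^2(\vartheta/2)\le2y\sin^2\vartheta$, while the total weight of the same state is $x+3y\ge3y$. The static background is thus bounded by

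$$
\frac23\left\langle\frac{\omega^2}{(\bar E-\omega)^2}\right\rangle=\mathcal O\!\left(\alpha\,\omega_c^2/\bar E^2\right),
$$

where the average is over accepted decays.

## VI. Model examples

The two tests respond to different physics. Consider first a light right-handed neutrino with contact couplings. It leaves $\mathcal N[h^\star]$ at zero. At tree level and lowest order in the BSM couplings, Eq. (13) gives

$$
\mathcal Z=\frac{|C_A^-|^2+|C_T^-|^2+2(m_e/E_e)\,\mathrm{Re}\,(C_A^-C_T^{-*})}{G_V^2(1+3\lambda^2)},\tag{16}
$$

with $C_V^+=\sqrt2G_V$. The numerator is at least $(1-m_e/E_e)(|C_A^-|^2+|C_T^-|^2)$, so the two couplings cannot cancel each other.

Consider next a light state that makes the vertex nonlocal. As an illustration, multiply the SM Gamow-Teller amplitude by $1+\delta(t)$, where $t=(p_e+p_\nu)^2=m_e^2+2E_e\bar E(1-\beta c)$. This leaves Eq. (14) intact.

On the sphere, $h^\star_{ij}\hat\nu_i\hat p_{e,j}=2c^3+\tfrac23c$. Inserting $\vec y=-\lambda^2\vec\beta\,|1+\delta|^2$ in Eq. (7) gives, to first order in $\delta$,

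$$
\mathcal N[h^\star]=\frac{8\lambda^2\beta}{3(1+3\lambda^2)}\int_{-1}^1dc\;(3c^3+c)\,\mathrm{Re}\,\delta(t).\tag{17}
$$

For $\delta=\kappa t$ with real $\kappa$,

$$
\mathcal N[h^\star]=-\frac{448}{45}\,\frac{\lambda^2\beta^2E_e\bar E}{1+3\lambda^2}\,\kappa ,
$$

which is about $-0.66\,\kappa\ \mathrm{MeV}^2$ at $E_e=0.9$ MeV. The weight that cancels the SM backgrounds thus keeps a linear sensitivity of order one to structure at the MeV scale.

## VII. Summary

We found all linear relations among the fully polarized neutron decay correlations that are exact in QED and in the LY couplings for static nucleons. We also constructed two tests whose leading SM backgrounds cancel. The inclusive observable $\mathcal N[h^\star]$ tests the locality of the weak vertex and applies to aligned nuclei as well. The fraction $\mathcal Z$ tests the neutrino helicity.

We have not computed the remainders in Eq. (12). Power counting suggests a few times $10^{-5}$ for the neutron, but this is an estimate and not a bound. The neutron versions of both tests require proton polarimetry, whose feasibility we have not studied.

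## Appendix A: Spin traces

The nucleon trace $|\mathcal M|^2=\tfrac14\mathrm{Tr}[(1+\hat s_p\cdot\vec\tau_N)\mathcal M(1+\hat s_n\cdot\vec\tau_N)\mathcal M^\dagger]$ gives

$$
\begin{aligned}
2|\mathcal M|^2={}&|\ell_0|^2+|\vec\ell|^2+\hat s_p\cdot\hat s_n\,(|\ell_0|^2-|\vec\ell|^2)+2\,\mathrm{Re}\big[(\hat s_p\cdot\vec\ell)(\hat s_n\cdot\vec\ell)^*\big]\\
&+2(\hat s_n+\hat s_p)\cdot\mathrm{Re}(\ell_0\vec\ell^{\,*})+i(\hat s_n-\hat s_p)\cdot(\vec\ell^{\,*}\times\vec\ell)-2(\hat s_p\times\hat s_n)\cdot\mathrm{Im}(\ell_0\vec\ell^{\,*}).
\end{aligned}
$$

Put $\vec v=\eta\hat\nu$, and use $\tau_i\tau_l\tau_j=\delta_{il}\tau_j-\delta_{ij}\tau_l+\delta_{lj}\tau_i+i\epsilon_{ilj}$. Then

$$
\begin{aligned}
2|\ell_0|^2&=x-\vec v\cdot\vec x,\qquad 2\ell_0\vec\ell^{\,*}=\vec z-z\vec v-i\,\vec z\times\vec v,\\
2\ell_i\ell_j^*&=\delta_{ij}(y+\vec v\cdot\vec y)-v_iy_j-v_jy_i+i\epsilon_{ijk}(y_k+y\,v_k).
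\end{aligned}
$$

Substitution gives Eq. (3).

## Appendix B: Completeness

*Relations at known $\hat\nu$.* Quantize the spinor index $r=\pm1$ and the electron spin $s=\pm1$ along $\vec p_e$. After photon integration, axial symmetry allows six entries in each product $\Psi_\eta\Psi_{\eta'}^\dagger$. Four form the $2\times2$ block with $r=s$, and two are diagonal entries with $r=-s$. Together they correspond to the two scalar and four vector structures of Sec. III.

At tree level $\Psi_\pm^{rs}=\delta_{rs}\sqrt{1\mp s\beta}$. These two vectors are independent for $\beta\neq0$, so their products span the $2\times2$ block.

Next consider one photon in radiation gauge, where the static proton does not radiate. Its amplitude is

$$
\Psi_+\propto\frac{-2\vec p_e\cdot\vec\varepsilon+\omega(1-\vec\tau\cdot\hat k)\,\vec\tau\cdot\vec\varepsilon}{2\,p_e\cdot k}\;\Psi_+^{\rm tree}.
$$

Only the second term contributes to $r=-s$, and its matrix is proportional to $|-\hat k\rangle\langle\hat k|$. If $\theta$ is the electron-photon angle,

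$$
\sum_\varepsilon|\Psi_+^{-s,s}|^2\propto\frac{(1-s\beta)(1+s\cos\theta)^2}{(1-\beta\cos\theta)^2}.\tag{B1}
$$

Acceptances concentrated near $\theta=0$ and $\theta=\pi$ therefore supply the two remaining entries independently.

Bilinears of arbitrary complex couplings span all Hermitian matrices. In the linear span of the predictions, the scalars $x,y,\mathrm{Re}\,z,\mathrm{Im}\,z$ and the four corresponding vectors are thus unconstrained for each $\eta$.

Table I then contains five independent scalars and seven independent vectors, so the span has dimension $5\cdot2+7\cdot4=38$. With $\eta=+$ alone there are four of each, giving 24. At fixed $E_e$ there are 49 coefficients, because $b$ and $\tilde b$ merge with $1$ and $X$. The numbers of relations are $49-38=11$ and $49-24=25$, as in Eqs. (4) and (5).

Each of the five exceptional sums adds a scalar coefficient to a vector one, so it does not follow from these relations. For example, in the SM $a+\tilde G$ is proportional to the difference of the two entries (B1). This difference is nonzero at a generic angle, although it integrates to zero over the full solid angle.

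*Inclusive tests.* Consider smooth weights, depending on $\vec q$, for the 16 nucleon spin structures. Suppose their expectation vanishes for all $f$, $g$, $\vec k$ and $E_\nu>0$ with $|\vec k|+E_\nu\le\bar E$.

Divide by $E_\nu^2$ and let $E_\nu\to0$. The weights at $\vec q=\vec k$ must annihilate the average of Eq. (3) over $\hat\nu$. That average contains the eleven linearly independent quantities $x$, $y$, $\vec y$, $\mathrm{Re}\,\vec z$ and $\mathrm{Im}\,\vec z$. Hence the weights of $1$, $\hat s_p\cdot\hat s_n$, $\hat s_n$, $\hat s_p$ and $\hat s_p\times\hat s_n$ vanish, and only a symmetric traceless $h_{ij}$ remains. By Eq. (7) its flux through every small sphere is zero, so it is TT.

## Appendix C: Comparison with the recoil calculation

Both cancellations can be checked against the independently computed SM coefficients $r_i$ in Tables III and IV of Ref. [5]. We take unpolarized electrons.

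The first-order rate in the forbidden configuration is proportional to

$$
r_1-r_3+r_{10}-r_{14}-r_{27}-\beta c\,(r_2-r_9+r_{21}+r_{22})-\beta^2c^2r_{29}.
$$

On inserting the tabulated entries, the coefficients of $1$, $m_e/E_e$, $\beta c$ and $\beta^2c^2$ each vanish.

For $\mathcal N[h^\star]$, the relevant terms are $(r_{21}+r_{22})\hat\nu_i\beta_j+r_{27}\hat\nu_i\hat\nu_j+r_{29}\beta_i\beta_j$. Their parts with constant coefficients drop out by Eqs. (9) and (10). The rest multiplies the static term by $1-3p_ec/m_N$. Up to a common factor, it contributes

$$
-\frac{3p_e}{m_N}\Big\langle c\,\big(2c^3+\tfrac23c\big)\Big\rangle=-\frac{28}{15}\frac{p_e}{m_N},
$$

where the brackets denote the average over $c$.

The weight must also be evaluated at the true momentum, $|\vec q|\propto1-p_ec/m_N$. The quadratic part of $h^\star$ contracts with $\hat\nu_i\hat p_{e,j}$ to give $2c^3-4c$, so this shift contributes

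$$
-\frac{2p_e}{m_N}\big\langle c\,(2c^3-4c)\big\rangle=+\frac{28}{15}\frac{p_e}{m_N}.
$$

The two contributions cancel.

## References

1. T. D. Lee and C. N. Yang, Phys. Rev. **104**, 254 (1956).
2. J. D. Jackson, S. B. Treiman and H. W. Wyld, Phys. Rev. **106**, 517 (1957).
3. M. E. Ebel and G. Feldman, Nucl. Phys. **4**, 213 (1957).
4. C.-Y. Seng, Phys. Rev. D **109**, 073007 (2024), arXiv:2403.05714.
5. C.-Y. Seng, arXiv:2404.17200.
6. F. Glück, arXiv:2205.05042.
7. C.-Y. Seng, arXiv:2312.08630.
8. Z. Cao, R. J. Hill, R. Plestid and P. Vander Griend, arXiv:2611.34804.
9. Ò. L. Crosas and E. Mereghetti, arXiv:2612.02397.
10. A. Falkowski, M. González-Alonso, A. Palavrić and A. Rodríguez-Sánchez, arXiv:2112.07688.
11. S. Cruz-Alzaga and A. Falkowski, arXiv:2610.18062.
12. N. Isgur and M. B. Wise, Phys. Lett. B **232**, 113 (1989).
13. S. Ando *et al.*, Phys. Lett. B **595**, 250 (2004).
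14. R. J. Hill and R. Plestid, Phys. Rev. Lett. **133**, 021803 (2024).
15. B. R. Holstein, Rev. Mod. Phys. **46**, 789 (1974).
16. M. Goldhaber, L. Grodzins and A. W. Sunyar, Phys. Rev. **109**, 1015 (1958).
17. L. L. Nemenov, Sov. J. Nucl. Phys. **31**, 115 (1980); J. Byrne, Europhys. Lett. **56**, 633 (2001).
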